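\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\lm}{\lambda}
\newcommand{\gm}{\gamma}
\newcommand{\sm}{\setminus}
\newcommand{\Tk}{\mathcal T_k}
\newcommand{\HH}{\mathcal H}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\lead}[1]{\par\medskip\noindent\textbf{#1}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}{Problem}

\title{Optimal recovery conditions for tree-based\\ and standard compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Signals supported on a rooted tree of $k$ wavelet coefficients can be stably and efficiently recovered from $n=Ck$ measurements, and Cartis and Thompson~\cite{CT} proved that $C=50$ suffices for binary trees. We show that every $C>1$ suffices, which is best possible. The measurement matrix is Gaussian with randomly weighted columns, the algorithm runs in polynomial time, and nothing is assumed about the coefficient values. We also determine the cost in stability. For wavelet trees of size polynomial in $k$, the smallest noise amplification attainable from $(1+\epsilon)k$ measurements, by any matrix and any decoder, is $\exp(\Theta(\ln^2(1/\epsilon)))$, and our algorithm attains this order. For standard sparsity the same methods give an exact law. If $k/n\to\rho\in(0,1)$ and the signal length $N$ satisfies $N/k\to\infty$ and $\ln N\le k^{1/3}$, the optimal amplification is $(N/k)^{-\ln(1-\rho)+o(1)}$, and it too is attained in polynomial time.
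\end{abstract}

\section{Introduction}

Compressed sensing seeks to recover a signal $x\in\RR^N$ from $n<N$ linear measurements $b=Ax+e$, given that $x$ is close to a vector with $k$ nonzero coefficients. If nothing more is known, recovery with bounded noise amplification needs $n$ to be of order $k\ln(N/k)$. The large wavelet coefficients of a piecewise smooth signal, however, tend to form a rooted subtree of the wavelet tree, and in this model $n=Ck$ measurements are enough~\cite{BD,BCDH}. Later work supplied $\ell_2$ guarantees for signals outside the model~\cite{IP} and faster algorithms~\cite{HIS}.

The constant $C$ decides how much is gained by using the model. Cartis and Thompson~\cite{CT} made it explicit for the Iterative Tree Projection (ITP) algorithm and i.i.d.\ Gaussian matrices. For binary trees they obtained $C=115$ for all signals at once, and $C=50$ for any signal which is independent of the matrix. Counting dimensions shows only that $C\ge1$.

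The value $1$ is known to be reachable in a different setting, in which $N$ is proportional to $k$ and the coefficients follow a known distribution. There Wu and Verd\'u~\cite{WV} proved stable recovery without regard to computation, and spatially coupled matrices allow efficient recovery by message passing~\cite{KMSSZ,DJM}. These results do not cover $N/k\to\infty$, the regime for which the tree model is intended, and they do not cover worst-case coefficient values. For standard sparsity and worst-case values, Price and Woodruff~\cite{PW} showed that a noise amplification of $\xi$ needs $\Omega(k\ln(N/k)/\ln\xi)$ measurements, and they gave an upper bound which is larger by a factor of order $\log^*k$. Bounds of this kind leave the constant undetermined.

This paper makes three contributions.

\lead{1) We prove that the oversampling threshold for tree-based compressed sensing is $1$.} For every limiting ratio $\rho=\lim k/n<1$, a polynomial-time algorithm recovers any tree-sparse signal which is independent of the matrix. Recovery is exact in the absence of noise. It is stable under arbitrary measurement noise and departures from the model, with a stability factor which stays bounded for wavelet trees with $N\le k^{O(1)}$.

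\lead{2) We determine how stability must deteriorate near the threshold.} As $\rho\to1$, the logarithm of our stability factor grows like $\ln^2(1/(1-\rho))$. We prove a lower bound of the same order for all matrices and all decoders, efficient or not.

\lead{3) We find the exact trade-off between measurements and stability for standard sparsity.} The optimal stability factor is $(N/k)^{-\ln(1-\rho)+o(1)}$. Equivalently, a factor $(N/k)^{\alpha}$ needs $(1+o(1))k/(1-e^{-\alpha})$ measurements, and this many suffice in polynomial time.

\medskip
The method is to give the columns of a Gaussian matrix random weights, so that the weighted coefficients are spread over many orders of magnitude and can be found a few at a time. Each coefficient found uses up one measurement, and only the unused measurements help to locate the rest. We choose the weights so that, whatever the signal, the number of coefficients at each magnitude is at most a small fraction of the number of measurements still unused. The lower bound shows that every matrix is subject to a constraint of the same form.

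Unequal powers combined with successive decoding are a classical idea in information theory. Joseph and Barron~\cite{JB} used them to reach capacity with sparse superposition codes, and Fletcher, Rangan and Goyal~\cite{FRG} used them for support detection. In those works the power profile of the nonzero coefficients is chosen or known. Here the coefficients are arbitrary real numbers, and estimating them consumes almost all of the measurements.

\lead{Outline of the paper.} Section~\ref{sec:prob} describes the problem, the matrices and the algorithm. Section~\ref{sec:upper} states the recovery results and Section~\ref{sec:lower} the lower bounds. We discuss them in Section~\ref{sec:disc} and list open questions in Section~\ref{sec:conc}. The proofs are in Appendices~\ref{app:alg}, \ref{app:weights} and~\ref{app:lower}.

\section{Problems and algorithms}\label{sec:prob}

\subsection{Problem statement}

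The indices $1,\dots,N$ are the nodes of a known rooted forest with $\Delta$ levels, the roots having depth $0$. A set of nodes is \emph{closed} if it contains all ancestors of its members. Let $\Tk$ be the family of closed sets of cardinality $k$, and let
$$\sigma_k(x):=\min_{T\in\Tk}\|x_{T^c}\|$$
be the distance from $x$ to the model. Two cases concern us. In the \emph{tree model} the forest is a single tree of order $d\ge2$, meaning that no node has more than $d$ children. In the \emph{standard model} the forest has no edges, so that every set is closed.

\begin{prob}[\textbf{Stable recovery}]
Given $b=Ax+e\in\RR^n$, where $x\in\RR^N$ is independent of $A$, estimate $x$ with an error bounded by a multiple of $\sigma_k(x)+\|e\|$.
\end{prob}

We work in the simplified proportional-growth asymptotic of~\cite{CT}: a sequence of problem sizes with $k<n\le N$, $k\to\infty$ and $k/n\to\rho\in(0,1)$. The order $d$ is fixed.

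\begin{defn}[\textbf{Attainable stability factor}]\label{def:att}
A sequence of numbers $\xi\ge1$ is attainable if there are random $n\times N$ matrices $A$ and measurable decoders $\hat x=\hat x(A,Ax)$ such that
$$\inf_{x\in\RR^N}\PP\big(\|\hat x-x\|\le\xi\,\sigma_k(x)\big)\to1.$$
\end{defn}

This is the usual nonuniform $\ell_2/\ell_2$ guarantee. It is unaffected by rescaling $A$, so no normalization of the matrix is involved.

\lead{Notation.} We write $m_0:=n-k$ for the number of spare measurements and $\|\cdot\|$ for the Euclidean or operator norm. The vector $x_S$ is the restriction of $x$ to $S$, padded with zeros where appropriate, and $G_S$ consists of the columns of $G$ indexed by $S$. A node counts among its own ancestors and descendants. The letters $c,C$ denote positive absolute constants.

\subsection{Weighted Gaussian matrices}

Our matrices have the form
$$A=n^{-1/2}GD,$$
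where $G$ has i.i.d.\ $\mathcal N(0,1)$ entries and $D$ is an independent diagonal matrix with entries $D_v\in(0,1]$. In particular $\EE\|Ax\|^2\le\|x\|^2$. Given $\theta\in(0,1]$, the weights are built from independent copies of a random variable $g\in[0,L]$ with
\begin{equation}\label{eq:law}
\PP(g>s)=\frac{ne^{-\theta s}-m_0}{k}\quad(0\le s\le L),\qquad L:=\frac1\theta\ln\frac n{m_0}.
\end{equation}

\begin{defn}[\textbf{Weights for the standard model}]\label{def:std}
Take one copy $g_v$ for each node $v$, and set $D_v^2:=e^{-g_v}$.
\end{defn}

In a tree, a cluster of large coefficients may lie at the end of a long path of small ones. The cluster must then be located as a whole, so nearby nodes are given correlated weights.

\begin{defn}[\textbf{Weights for the tree model}]\label{def:tree}
Let $h_j:=2^j\lfloor\frac14\log_dk\rfloor$, and let $j_*$ be the largest $j$ with $h_j\le\max(h_0,\Delta)$. For each $0\le j\le j_*$ and each node $p$ whose depth is divisible by $h_j$, take a copy $g_{j,p}$, and let the block $B_{j,p}$ consist of the descendants of $p$ at distance less than $2h_j$ from it. Set
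$$D_v^2:=\exp\Big(-\sum_{(j,p):\,v\in B_{j,p}}g_{j,p}\Big).$$
\end{defn}

\subsection{The TTP algorithm}

The algorithm, which we call Tree Thresholding Pursuit (TTP), estimates the weighted signal $Dx$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Algorithm TTP.} Inputs: $G$, $D$, $y:=\sqrt n\,b$ and $\gm\in(0,1/16]$.

Set $z^0:=0$, $K^0:=\emptyset$ and $\lm_0:=\|y\|^2$. For $t=0,1,2,\dots$, do:
\begin{enumerate}
\item Set $u:=z^t+G^T(y-Gz^t)/(n-|K^t|)$ and $\lm_{t+1}:=\lm_t/(1+\gm)^2$.
\item Find a closed set $S$ maximizing $\sum_{v\in S}(u_v^2-\lm_{t+1})$, and set $K^{t+1}:=\{v\in S:u_v^2\ge\lm_{t+1}\}$.
\item Let $z^{t+1}$ minimize $\|y-Gz\|$ among vectors $z$ supported on $K^{t+1}$.
\item If $|K^{t+1}|\ge n$ or $\|z^{t+1}-z^t\|>2\sqrt{n\lm_t}$, halt, and set $z^{t'}:=z^t$ for all $t'>t$.
\end{enumerate}
Output at iteration $t$: $x^t:=D^{-1}z^t$.
\end{minipage}}
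\medskip

Step 2 takes $O(N)$ operations by bottom-up pruning~\cite{CART}, so an iteration costs $O(nN+n^3)$ arithmetic operations. Steps 1--3 are a form of Hard Thresholding Pursuit~\cite{F} with a decreasing threshold, as in~\cite{JJL}. The stepsize is the reciprocal of the number of unused measurements. Step 4 is a stopping rule in the manner of Lepski~\cite{L}, and removes the need to know the noise level. It also forces the iterates to converge.

\section{Recovery results}\label{sec:upper}

\subsection{Results for graded signals}

We first give a deterministic condition on the weighted signal under which TTP succeeds. For $z$ supported on $T\in\Tk$ and $\lm>0$, put
$$K(\lm):=\{v\in T:z_v^2\ge\lm\},\qquad m(\lm):=n-|K(\lm)|.$$

\begin{defn}[\textbf{Graded signal}]\label{def:graded}
The vector $z$ is $\vartheta$-graded if, for every $\lm>0$, some closed set $S(\lm)$ maximizing $\sum_{v\in S}(z_v^2-\lm)$ satisfies
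$$\big\|z_{T\sm(S(\lm)\cap K(\lm))}\big\|^2\le\vartheta\,\lm\,m(\lm).$$
\end{defn}

Thus the energy missed by thresholding at level $\lm$ is controlled by the number of unused measurements. For $F\subseteq T^c$, let $w(F)$ be the number of nodes outside $T$ which are ancestors of members of $F$. Note that $w(F)\ge|F|$ and that $w$ is subadditive.

\begin{thm}[\textbf{Recovery of graded signals}]\label{thm:graded}
For each $\gm\in(0,1/16]$ there are $\eta>0$ and $C_\gm$ with the following property. Let $z$ be a fixed vector supported on $T\in\Tk$, and let $\ell\ge1/\eta$ satisfy
\begin{equation}\label{eq:hyp}
\ell\Delta\le\eta m_0,\qquad ke^{-\eta\ell}\le\eta m_0,\qquad\sum_{F\subseteq T^c}e^{-\ell w(F)}\le e^{\eta m_0}.
\end{equation}
Suppose that $z$ is $\frac{1-8\gm}{2\ell}$-graded. Then, with probability at least $1-3(k+1)e^{-\eta m_0}$ over $G$, for all $e\in\RR^n$ and all $t$, the iterates computed from $y=Gz+e$ satisfy
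$$\|z^t-z\|\le\sqrt{n\lm_t}+C_\gm\frac{\sqrt{\ell n}}{m_0}\|e\|.$$
If $e=0$, then $z^t=z$ as soon as $n\lm_t<\min\{z_v^2:z_v\ne0\}$.
\end{thm}

\noindent\textbf{Proof:} See Appendix~\ref{app:alg}.\qed

\subsection{Asymptotic results for weighted Gaussian matrices}

The weights make any fixed signal graded with high probability, which leads to guarantees of the following form.

\begin{defn}[\textbf{Stability factor achieved by TTP}]
TTP achieves $\xi$ if $\theta$ and $\gm$ can be chosen, with $\gm$ independent of $k$, so that the following holds for all large $k$ and every $x\in\RR^N$. With probability at least $1-\exp(-k^{1/9})$ over $A$, for all $e\in\RR^n$ and all $t$,
\begin{equation}\label{eq:guar}
\|x^t-x\|\le\xi\big(\sigma_k(x)+\|e\|+n(1+\gm)^{-t}\|b\|\big).
\end{equation}
\end{defn}

Letting $t\to\infty$ shows that such a $\xi$ is attainable.

\begin{thm}[\textbf{Recovery in the tree model}]\label{thm:tree}
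Consider any tree of order $d$ with $\Delta\le\sqrt k$ levels. For every $\rho\in(0,1)$, TTP with the weights of Definition~\ref{def:tree} achieves a stability factor with
$$\ln\xi\le C\,\ln\Big(2+\frac{\Delta}{\log_dk}\Big)\,\ln\frac d{1-\rho}\,\ln\frac2{1-\rho}.$$
\end{thm}

For a complete $d$-ary tree, $\Delta/\log_dk=\ln N/\ln k+o(1)$. The factor $\xi$ is then bounded if $N\le k^{O(1)}$, and is at most polylogarithmic in $N$ otherwise.

\begin{cor}[\textbf{Recovery in the tree model: noiseless case}]\label{cor:exact}
In the setting of Theorem~\ref{thm:tree}, let $\sigma_k(x)=0$ and $e=0$. With probability at least $1-\exp(-k^{1/9})$, TTP returns $x$ exactly after $O(\ln(2+n\xi\|b\|/x_{\min}))$ iterations, where $x_{\min}$ is the smallest nonzero magnitude in $x$.
\end{cor}

\begin{thm}[\textbf{Recovery in the standard model}]\label{thm:std}
Suppose $\ln N\le k^{1/3}$ and use the weights of Definition~\ref{def:std}.
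\begin{enumerate}
\item[(a)] If $N/k\to\infty$, then TTP achieves $\xi=(N/k)^\alpha$ for every fixed $\alpha>\ln\frac1{1-\rho}$.
\item[(b)] Whether or not $N/k\to\infty$, TTP achieves a factor with $\ln\xi\le C\ln\frac{2N}{(1-\rho)k}\ln\frac2{1-\rho}$.
\end{enumerate}
\end{thm}

\noindent\textbf{Proofs:} See Appendix~\ref{app:weights}.\qed

\section{Lower bounds for arbitrary matrices and decoders}\label{sec:lower}

The next two results place no restriction on the distribution of the matrix or on the running time of the decoder.

\begin{thm}[\textbf{Lower bound on the exponent}]\label{thm:low1}
In the standard model with $N/k\to\infty$, every attainable $\xi$ satisfies
$$\liminf\frac{\ln\xi}{\ln(N/k)}\ge\ln\frac1{1-\rho}.$$
\end{thm}

\begin{thm}[\textbf{Lower bounds near the threshold}]\label{thm:low2}
There is an absolute constant $\rho_0<1$ such that, if $\rho_0\le\rho<1$, every attainable $\xi$ satisfies, for all large $k$,
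\begin{enumerate}
\item[(a)] $\ln\xi\ge c\ln\frac d{1-\rho}\ln\frac1{1-\rho}$ for the complete $d$-ary tree with $N\ge dk$;
\item[(b)] $\ln\xi\ge c\ln\frac N{(1-\rho)k}\ln\frac1{1-\rho}$ for the standard model with $N\ge2k$.
\end{enumerate}
\end{thm}

\noindent\textbf{Proofs:} See Appendix~\ref{app:lower}.\qed

\section{Discussion of recovery results}\label{sec:disc}

\subsection{The tree model}

\lead{Oversampling threshold.} Theorem~\ref{thm:tree} holds for every $\rho<1$. No method can work with $n<k$. Since rows can always be added to a matrix, Theorem~\ref{thm:low2} shows that a bounded stability factor is also impossible with $n=k+o(k)$.

\lead{Comparison with prior work.} Table~\ref{tab} lists the explicit constants for binary trees. The earlier rows concern ITP and i.i.d.\ Gaussian matrices, whereas we change both the algorithm and the matrix. Like the stable point analysis of~\cite{CT}, our proof uses the independence of signal and matrix together with union bounds over supports. The gain arises because, for a graded signal, only supports close to $K(\lm)$ enter the union bound.

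\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Analysis&Sufficient $n/k$&Signals covered by one draw of $A$\\
\hline
RIP bounds of~\cite{BD}, as evaluated in~\cite{CT}&$8068$&all\\
Tree-based RIP~\cite{CT}&$115$&all\\
Stable points~\cite{CT}&$50$&any fixed signal\\
Theorem~\ref{thm:tree}&any constant $>1$&any fixed signal\\
\hline
\end{tabular}
\caption{Measurements per coefficient for efficient, stable recovery on binary trees.}\label{tab}
\end{table}

\lead{Noise and compressible signals.} In~(\ref{eq:guar}) the noise may depend on the matrix, and the signal need not lie in the model. For complete trees with $dk\le N\le k^r$ and $r$ fixed, Theorems~\ref{thm:tree} and~\ref{thm:low2} show that the optimal factor satisfies
$$\ln\xi=\Theta\Big(\ln\frac d{1-\rho}\,\ln\frac1{1-\rho}\Big)\qquad(\rho_0\le\rho<1),$$
with implied constants depending only on $r$. The optimal factor therefore grows faster than any power of $1/(1-\rho)$, but only quasi-polynomially.

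\subsection{The standard model}

Theorems~\ref{thm:std}(a) and~\ref{thm:low1} identify the optimal exponent as $-\ln(1-\rho)$. With $n=2k$, for example, the best stability factor is $(N/k)^{\ln2+o(1)}$. For small $\rho$ the exponent is close to $\rho$, in agreement with the order of the bounds in~\cite{PW}. Requiring polynomial time does not change the exponent.

When $N/k$ is bounded, Theorems~\ref{thm:std}(b) and~\ref{thm:low2}(b) give $\ln\xi=\Theta(\ln^2(1/(1-\rho)))$. For comparison, the Lipschitz constant obtained for i.i.d.\ Gaussian matrices in~\cite{WV} is exponential in the reciprocal of the excess measurement rate.

\section{Concluding remarks and future directions}\label{sec:conc}

We have shown that $(1+\epsilon)k$ measurements suffice for efficient and stable tree-based compressed sensing, and we have determined the price in stability. The results are asymptotic, and we have made no attempt to obtain absolute constants of a practical size. The weights act in the wavelet domain, so the matrix depends on the basis.

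Three questions remain open. Our guarantees hold for each fixed signal, and we do not know whether $(2+\epsilon)k$ measurements allow efficient recovery of all tree-sparse signals at once with bounded stability. We do not know whether efficient algorithms can avoid the dependence on $\ln N/\ln k$ in Theorem~\ref{thm:tree}. Finally, the constant multiplying $\ln^2(1/(1-\rho))$ is undetermined.

\appendix

\section{Proof of the recovery result for graded signals}\label{app:alg}

This appendix analyses the algorithm. Appendix~\ref{app:weights} shows that the weights produce graded signals, and Appendix~\ref{app:lower}, which can be read independently, proves the lower bounds.

We use two standard facts~\cite{DS}. A standard Gaussian vector in $\RR^q$ has norm at most $\sqrt q+s$, except with probability $e^{-s^2/2}$. The singular values of a $p\times q$ standard Gaussian matrix with $p\ge q$ lie within $\sqrt q+s$ of $\sqrt p$, except with probability $2e^{-s^2/2}$.

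Put $\beta:=\sqrt\eta$. In this appendix only, $o(1)$ denotes a quantity bounded in magnitude by a function of $\eta$ and $\gm$ alone which tends to zero as $\eta\to0$. We take $\eta$ sufficiently small in terms of $\gm$. For a given $\lm$, write $m=m(\lm)$ and $\mu=\mu(\lm):=m(\lm)/\ell$. The hypotheses give $\Delta/\eta\le\mu\le\eta m$. The nodes with $\lm/4\le z_v^2<\lm$ lie outside $K(\lm)$, so gradedness implies
\begin{equation}\label{eq:window}
m(\lm)-m(\lm/4)\le2\mu(\lm)\qquad\mbox{for all }\lm>0.
\end{equation}

\subsection{Two properties of the Gaussian matrix}

Let $\Pi_J$ be the projection onto the orthogonal complement of the range of $G_J$. Call $J\subseteq T$ \emph{$\lm$-close} if $|J\,\triangle\,K(\lm)|\le6\mu$. Almost surely, any $n$ columns of $G$ are linearly independent.

\begin{lem}\label{lem:events}
With probability at least $1-3(k+1)e^{-\eta m_0}$, the following hold for every $\lm>0$ and every $\lm$-close $J$.
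\begin{enumerate}
\item[(i)] Let $Q\subseteq T\sm J$ with $|Q|\le2\mu$, and let $F\subseteq T^c$ with $w(F)\le3\beta\mu$. Let $V(J,Q,F)$ be the span of $z_{T\sm J}$ and the coordinate vectors indexed by $Q\cup F$. Then $\|\Pi_JGf\|^2=(1+o(1))m\|f\|^2$ for all $f\in V(J,Q,F)$.
\item[(ii)] For every $F\subseteq T^c$,
$$\|G_F^T\Pi_JGz\|\le\|\Pi_JGz\|\Big(\sqrt{|F|}+\sqrt{2\ell w(F)+18\eta m}\Big).$$
\end{enumerate}
\end{lem}

\noindent\textbf{Proof:} The statements depend on $\lm$ only through $K(\lm)$, which takes at most $k+1$ values. Fix one of them. For $a>0$, the number of subsets of $T$ of size at most $a\mu$ is at most
$$e^{\eta\ell a\mu}(1+e^{-\eta\ell})^k\le e^{(a+1)\eta m}.$$
By~(\ref{eq:hyp}), at most $e^{3\beta m+\eta m}$ sets $F$ have $w(F)\le3\beta\mu$. So there are at most $e^{14\beta m}$ triples $(J,Q,F)$ in (i).

For each triple, the vectors in $V(J,Q,F)$ vanish on $J$. Given $G_J$, the restriction of $\Pi_JG$ to this space is therefore, in orthonormal bases, a standard Gaussian matrix. It has $n-|J|=(1+o(1))m$ rows and at most $3\mu=o(m)$ columns. The singular value bound with $s^2=30\beta m$ proves (i), with total failure probability at most $2e^{-\beta m}$.

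For (ii), $\Pi_JGz$ depends only on $G_T$, which is independent of $G_F$. The bound fails for a given pair $(J,F)$ with probability at most $e^{-\ell w(F)-9\eta m}$. Summing over all $F$ and over at most $e^{7\eta m}$ sets $J$ gives at most $e^{-\eta m}$.\qed

From now on we assume (i) and (ii), and the argument is deterministic.

\subsection{An iteration invariant}

Call a pair $(K,\lm)$ \emph{good} if
\begin{equation}\label{eq:inv}
w(K\sm T)\le\beta\mu,\qquad|(K\cap T)\sm K(\lm)|\le3\mu,\qquad\|z_{T\sm K}\|^2\le\tfrac12(1-4\gm)\lm\mu.
\end{equation}
The last condition gives $|K(\lm)\sm K|\le\mu/2$. Hence $J:=K\cap T$ satisfies $|J\,\triangle\,K(\lm)|\le4\mu$, and $m_K:=n-|K|=(1+o(1))m$. Put $F:=K\sm T$, let $\hat z$ be the least squares solution supported on $K$, and let
$$u:=\hat z+G^T(y-G\hat z)/m_K.$$
The normal equations show that $u_K=\hat z_K$. Finally, let $\lm_*:=\ell\|e\|^2/(\eta m_0^2)$, so that $\|e\|^2\le\eta\lm\mu m$ whenever $\lm>\lm_*$.

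\begin{lem}[\textbf{Accuracy of the gradient step}]\label{lem:proxy}
If $(K,\lm)$ is good and $\lm>\lm_*$, then
\begin{align}
\|(u-z)_Q\|^2&\le o(1)\,\lm(|Q|+\mu)&&\mbox{for all }Q\subseteq T,\label{eq:on}\\
\|u_I\|&\le\sqrt{(1-4\gm)\lm w(I)}+o(1)\sqrt{\beta\lm\mu}&&\mbox{for all }I\subseteq T^c\mbox{ with }w(I)\le2\beta\mu,\label{eq:off}\\
\|\hat z-z\|^2&\le n\lm.\label{eq:err}
\end{align}
\end{lem}

\noindent\textbf{Proof:} First let $Q\subseteq T$ have $|Q|\le2\mu$. Then $J':=J\sm Q$ is $\lm$-close. Put
$$B:=\Pi_{J'}G/\sqrt{m_K},\qquad\tilde e:=\Pi_{J'}e/\sqrt{m_K},\qquad f:=(\hat z-z)_{(J')^c}.$$
Then $\|\tilde e\|^2\le2\eta\lm\mu$. Both $f$ and $z_{T\sm K}$ lie in $V:=V(J',Q,F)$. By (i) and polarization,
\begin{equation}\label{eq:bil}
|\langle f_1,f_2\rangle-\langle Bf_1,Bf_2\rangle|\le o(1)\|f_1\|\|f_2\|\qquad(f_1,f_2\in V).
\end{equation}

The residual $y-G\hat z$ is fixed by $\Pi_{J'}$, so it equals $\sqrt{m_K}(\tilde e-Bf)$. It also equals $\Pi_K(Gz_{T\sm K}+e)$, whose norm is at most $\sqrt{m_K}\|Bz_{T\sm K}+\tilde e\|$. Thus $\|Bf\|\le\|Bz_{T\sm K}\|+2\|\tilde e\|$, and~(\ref{eq:inv}) gives $\|f\|^2\le\lm\mu$. Outside $J'$ we have
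\begin{equation}\label{eq:id}
u-z=f-B^TBf+B^T\tilde e.
\end{equation}
Pairing this with unit vectors supported on $Q$ and using~(\ref{eq:bil}) yields $\|(u-z)_Q\|^2\le o(1)\lm\mu$. An arbitrary $Q\subseteq T$ splits into at most $1+|Q|/\mu$ sets of size at most $2\mu$, which proves~(\ref{eq:on}).

Now take $Q=\emptyset$, so that $J'=J$ and $f=\hat z_F-z_{T\sm J}$. Then
$$\|\hat z-z\|^2=\|(u-z)_J\|^2+\|f\|^2\le o(1)\lm(k+\mu)+\lm\mu\le n\lm,$$
which is~(\ref{eq:err}). On $T^c$, the identity~(\ref{eq:id}) reads
\begin{equation}\label{eq:id2}
u=G^T\Pi_JGz/m_K+B^T\tilde e+(\hat z_F-B^TB\hat z_F).
\end{equation}
Let $w(I)\le2\beta\mu$. By (i) and~(\ref{eq:inv}), $\|\Pi_JGz\|^2\le(1+o(1))\frac12(1-4\gm)\lm\mu m$. We apply (ii), using $\ell\mu=m$, $|I|\le w(I)$, $1/\ell\le\eta$ and $\eta=o(\beta)$. This bounds the norm on $I$ of the first term in~(\ref{eq:id2}) by
$$\sqrt{(1-4\gm)\lm w(I)}+o(1)\sqrt{\beta\lm\mu}.$$
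By (i) for $V(J,\emptyset,I\cup F)$, the second term has norm at most $2\|\tilde e\|=o(1)\sqrt{\beta\lm\mu}$ on $I$, and the third has norm at most $o(1)\|\hat z_F\|$ on $I$. Taking $I=F$, where $u_F=\hat z_F$, we find that $\|\hat z_F\|\le\sqrt{\beta\lm\mu}$. Substituting this back proves~(\ref{eq:off}).\qed

\begin{lem}[\textbf{Iteration invariant}]\label{lem:inv}
Let $(K,\lm)$ be good with $\lm>\lm_*$. Let $\lm':=\lm/(1+\gm)^2$, and let $S'$ and $K'$ be the sets produced from $u$ and $\lm'$ in step 2 of TTP. Then $(K',\lm')$ is good.
\end{lem}

\noindent\textbf{Proof:} We have $\lm'\ge(1-2\gm)\lm$, and $\mu':=\mu(\lm')=(1+o(1))\mu$ by~(\ref{eq:window}). Unions and intersections of closed sets are closed. We check the three conditions in~(\ref{eq:inv}).

\emph{Nodes outside $T$.} Comparing $S'$ with $S'\cap T$ gives $\|u_{S'\sm T}\|^2\ge\lm'|S'\sm T|$. Suppose that $|S'\sm T|\ge q:=\lceil\beta\mu/2\rceil$. List $S'\sm T$ in depth-first preorder and cut the list into runs with lengths in $[q,2q)$. Some run $I$ satisfies $\|u_I\|^2\ge\lm'|I|$. An ancestor outside $T$ of a member of $I$ either belongs to $I$ or is an ancestor of the first member of $I$. Therefore
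$$w(I)\le|I|+\Delta=(1+o(1))|I|\le2\beta\mu.$$
Now~(\ref{eq:off}) gives $\sqrt{1-2\gm}\le\sqrt{1-4\gm}+o(1)$, a contradiction. Hence $w(K'\sm T)\le|S'\sm T|<q\le\beta\mu'$.

\emph{Missed energy.} Let $S=S(\lm)$ be as in Definition~\ref{def:graded}. Necessarily $S\subseteq T$. Comparing $S$ with $S\cap S'$, and $S'$ with $S\cup S'$, shows that $Q_1:=S\sm S'$ satisfies
$$\|z_{Q_1}\|^2\ge\lm|Q_1|,\qquad\|u_{Q_1}\|^2\le\lm'|Q_1|.$$
The same inequalities hold node by node on $Q_2:=(S\cap S'\cap K(\lm))\sm K'$, and so they hold for $Q:=Q_1\cup Q_2$. Thus $\|u_Q\|\le\|z_Q\|/(1+\gm)$, and~(\ref{eq:on}) gives
$$\Big(\frac\gm{1+\gm}\Big)^2\|z_Q\|^2\le\|(u-z)_Q\|^2\le o(1)\big(\|z_Q\|^2+\lm\mu\big).$$
It follows that $\|z_Q\|^2=o(1)\lm\mu$. Since $T\sm K'\subseteq Q\cup(T\sm(S\cap K(\lm)))$, gradedness yields
$$\|z_{T\sm K'}\|^2\le\tfrac12(1-8\gm+o(1))\lm\mu\le\tfrac12(1-4\gm)\lm'\mu'.$$

\emph{Small coefficients retained.} By~(\ref{eq:window}), at most $2\mu'$ nodes of $(K'\cap T)\sm K(\lm')$ have $z_v^2\ge\lm'/4$. Each of the others has $|u_v-z_v|\ge\sqrt{\lm'}/2$, so by~(\ref{eq:on}) they number $o(\mu)$. The total is at most $3\mu'$.\qed

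\noindent\textbf{Proof of Theorem~\ref{thm:graded}:} Step 4 ensures that
\begin{equation}\label{eq:cauchy}
\|z^{t'}-z^t\|\le(3/\gm)\sqrt{n\lm_t}\qquad\mbox{for all }t'\ge t.
\end{equation}
Property (i), with $J=\emptyset$ and $\lm$ so large that $K(\lm)=\emptyset$, gives $\|z\|^2\le4(\|y\|^2+\|e\|^2)/n$. If $\lm_0\le\lm_*$, this bound and~(\ref{eq:cauchy}) show that $\|z\|$ and all $\|z^t\|$ are at most $(C/\gm)\sqrt{n\lm_*}$, which is the required estimate.

Suppose that $\lm_0>\lm_*$. With $\mu=\mu(\lm_0)$ we have $\|z\|^2\le4\lm_0(1/n+\eta\mu)=o(1)\lm_0\mu$, so $(\emptyset,\lm_0)$ is good. By induction using Lemmas~\ref{lem:proxy} and~\ref{lem:inv}, for as long as $\lm_t>\lm_*$ the pair $(K^t,\lm_t)$ is good and $\|z^t-z\|\le\sqrt{n\lm_t}$. These facts also show that step 4 rejects none of these iterates. If there is a last such $t$, then $\lm_t\le2\lm_*$, and by~(\ref{eq:cauchy}) every later iterate is within $(1+3/\gm)\sqrt{2n\lm_*}$ of $z$. This proves the error bound.

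If $e=0$ and $z\ne0$, every pair $(K^t,\lm_t)$ is good. Once $n\lm_t$ is smaller than every nonzero $z_v^2$, the last condition in~(\ref{eq:inv}) forces $K^t$ to contain the support of $z$, and least squares returns $z$.\qed

\section{Proofs for weighted Gaussian matrices}\label{app:weights}

From here on, $o(\cdot)$ refers to $k\to\infty$.

\subsection{The effect of the weights}

\begin{lem}[\textbf{Smoothing by the weights}]\label{lem:smooth}
Let $g_i$ be finitely many independent variables with law~(\ref{eq:law}), and let $\psi_i:(0,\infty)\to[0,c_i]$ be nondecreasing. Put $\bar c:=\sum_ic_i$ and
$$\Psi(\lm):=\frac{m_0}k\,\bar c+\sum_i\psi_i(\lm e^{g_i}).$$
For any $\omega>0$, with probability at least $1-2(1+\bar c/\omega)\exp(-2\omega^2/\sum_ic_i^2)$,
$$\int_0^\lm\big(\Psi(\lm)-\Psi(s)\big)\,ds\le\lm\big(\theta\,\Psi(\lm)+6\omega\big)\qquad\mbox{for all }\lm>0.$$
\end{lem}

\noindent\textbf{Proof:} The function $\phi(s):=m_0/k+\PP(g>s)$ equals $(n/k)e^{-\theta s}$ on $[0,L]$ and is constant on either side. Hence $\phi(s+a)\ge e^{-\theta a}\phi(s)$ for all $s$ and all $a\ge0$. Each $\psi_i/c_i$ is an average of indicators of upward half-lines, possibly empty or full. So $\EE\Psi(\lm)$ is a positive mixture of functions $\phi(s_0-\ln\lm)$ with $s_0\in[-\infty,\infty]$. It follows that $\EE\Psi(s)\ge(s/\lm)^\theta\,\EE\Psi(\lm)$ for $s\le\lm$, and therefore
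$$\int_0^\lm\big(\EE\Psi(\lm)-\EE\Psi(s)\big)\,ds\le\theta\lm\,\EE\Psi(\lm).$$

Partition $(0,\infty)$ into at most $1+\bar c/\omega$ intervals, on each of which $\EE\Psi$ varies by at most $\omega$. By monotonicity, the supremum of $\Psi$ on such an interval is a constant plus a sum of independent variables with values in $[0,c_i]$, and its mean is the supremum of $\EE\Psi$ there. The same holds for infima. Hoeffding's inequality gives $\sup|\Psi-\EE\Psi|\le2\omega$ with the stated probability, and the result follows since $\theta\le1$.\qed

\begin{lem}[\textbf{Grading in the standard model}]\label{lem:gstd}
Fix $x$ and $T\in\Tk$, and let $D$ be as in Definition~\ref{def:std}. With probability at least $1-4k\exp(-2k^{1/5})$, the vector $z=Dx_T$ is $(\theta+6k^{3/5}/m_0)$-graded.
\end{lem}

\noindent\textbf{Proof:} Apply Lemma~\ref{lem:smooth} with $\psi_v(\lm)=\mathbf 1\{x_v^2<\lm\}$ and $c_v=1$ for $v\in T$, and with $\omega=k^{3/5}$. Then $\Psi(\lm)=m(\lm)$, and the integral equals $\|z_{T\sm K(\lm)}\|^2$. We may take $S(\lm)=K(\lm)$.\qed

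\begin{lem}[\textbf{Grading in the tree model}]\label{lem:gtree}
Suppose that $\Delta\le\sqrt k$, and that $\theta\le1/20$ stays bounded away from zero. Fix $x$ and $T\in\Tk$, and let $D$ be as in Definition~\ref{def:tree}. For all large $k$, uniformly in $x$ and $T$, the vector $z=Dx_T$ is $21\theta$-graded with probability at least $1-\exp(-ck^{1/8})$.
\end{lem}

\noindent\textbf{Proof:} We cut $T$ into pieces, each of which is rescaled as a whole by one of the variables $g_{j,p}$. The staggered layers used for this purpose come from the standard proof that trees have asymptotic dimension one~\cite{BeDr}.

\emph{Step 1: the pieces.} Let $W$ be the closed set of nodes with more than $k^{3/4}$ descendants in $T$. Each level contains fewer than $k^{1/4}$ of them, so $|W|\le k^{3/4}$. Regard $T\sm W$ as a forest. For $v$ in this forest, let $\delta(v)$ be its number of ancestors in the forest, and for $P\subseteq T\sm W$ let $\bar P$ be the set of ancestors in the forest of members of $P$.

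Repeat the following operation. Choose a remaining node $v$ for which $\delta=\delta(v)$ is largest.
\begin{itemize}
\item If $\delta\le h_0$, declare each remaining connected component to be a piece of scale $0$, and stop.
\item Otherwise let $j$ be the largest index with $2h_j\le\delta$, or $j=0$ if there is none, so that $h_j<\delta<4h_j$. Remove all remaining descendants of the node $h_j-1$ levels above $v$, and call them a piece of scale $j$.
\end{itemize}
The pieces partition $T\sm W$. A piece $P$ of scale $j$ is connected and occupies at most $h_j$ levels. It also satisfies $|\bar P|\le4|P|$. Indeed $\bar P=P$ in the first case, while in the second $|P|\ge h_j$ and $|\bar P\sm P|<3h_j$.

Label $P$ by $(j,p)$, where $p$ is the nearest ancestor of the top node of $P$ whose depth is divisible by $h_j$. Then $P\subseteq B_{j,p}$. The pieces with a given label contain at most $k^{3/4}$ nodes in total. For $j=0$ this holds because $|B_{0,p}|\le d^{2h_0}\le\sqrt k$. For $j\ge1$ it holds because $p$ is at most $2h_j-2\le\delta-2$ levels above $v$, so that $p\notin W$.

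\emph{Step 2: the energy missed within the pieces.} Let $S_P(\lm)$ be a smallest minimizer of $\|z_{P\sm S}\|^2+\lm|S|$ over sets $S\subseteq\bar P$ which are closed in the forest. The minimum value is a concave function of $\lm$ which vanishes at $0$ and has right derivative $|S_P(\lm)|$. Consequently
$$\psi_P(\lm):=|\bar P\sm S_P(\lm)|+|P\sm K(\lm)|$$
is nondecreasing, takes values in $[0,5|P|]$, and satisfies
$$\sum_P\int_0^\lm\big(\psi_P(\lm)-\psi_P(s)\big)\,ds=\sum_P\Big(\|z_{P\sm S_P(\lm)}\|^2+\|z_{P\sm K(\lm)}\|^2\Big)=:X(\lm).$$

Group the pairs $(j,p)$ into $O(\ln k)$ classes, according to $j$ and the parity of $\mathrm{depth}(p)/h_j$. The blocks in one class are disjoint. Fix a class and condition on all variables outside it. If $P$ has a label $(j,p)$ in the class, then $\psi_P(\lm)$ is a fixed nondecreasing function of $\lm e^{g_{j,p}}$. We may therefore apply Lemma~\ref{lem:smooth} to the sums of $\psi_P$ over pieces with a common label, with $\sum_ic_i^2\le25k^{7/4}$ and $\omega=k^{15/16}$. Adding the results over the classes shows that, with probability at least $1-\exp(-ck^{1/8})$,
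\begin{equation}\label{eq:X}
X(\lm)\le\theta\lm\Big(5m_0+\sum_P\psi_P(\lm)\Big)+o(k)\lm\qquad\mbox{for all }\lm>0.
\end{equation}

If $S_P$ is nonempty, it meets $P$ and hence contains $\bar P\sm P$. In all cases, then, $|\bar P\sm S_P|\le4|P\sm S_P|$. Each of the sets $\bigcup_P(P\sm S_P(2\lm))$ and $\bigcup_P(P\sm K(2\lm))$ contains at most $m(\lm)-m_0$ nodes with $z_v^2<\lm$, and at most $X(2\lm)/\lm$ other nodes. Thus
$$\sum_P\psi_P(2\lm)\le5\big(m(\lm)-m_0+X(2\lm)/\lm\big).$$
Inserting this in~(\ref{eq:X}) at $2\lm$, and using $10\theta\le1/2$, gives
\begin{equation}\label{eq:X2}
X(2\lm)\le20\,\theta\lm\,m(\lm)+o(k)\lm.
\end{equation}

\emph{Step 3: return to the whole tree.} Let $S$ be any closed maximizer of $\sum_{v\in S}(z_v^2-\lm)$, and let $U$ be the closed set $W\cup\bigcup_PS_P(2\lm)$. Comparing $S$ with $S\cup U$ gives $\|z_{U\sm S}\|^2\le\lm|U\sm S|$. Comparing each $S_P=S_P(2\lm)$ with $S_P\cap S$ gives $\|z_{(P\cap S_P)\sm S}\|^2\ge2\lm|S_P\sm S|$. Summing over the disjoint pieces,
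$$\|z_{U\sm S}\|^2\ge2\lm\big(|U\sm S|-|W|\big).$$
Hence $|U\sm S|\le2|W|$ and $\|z_{U\sm S}\|^2\le2\lm|W|$.

A node of $T\sm(S\cap K(\lm))$ lies in $U\sm S$, in $W\sm K(\lm)$, or in one of the sets defining $X(2\lm)$. By~(\ref{eq:X2}),
$$\big\|z_{T\sm(S\cap K(\lm))}\big\|^2\le3\lm|W|+X(2\lm)\le20\,\theta\lm\,m(\lm)+o(k)\lm.$$
Since $m(\lm)\ge m_0$ and $\theta m_0$ is of order $k$, the result follows.\qed

\subsection{Proofs of the recovery results}

Fix $x$, let $T\in\Tk$ attain $\sigma_k(x)$, and put $z=Dx_T$. Then $y=Gz+e'$ with $e'=GDx_{T^c}+\sqrt n\,e$. Except with probability $e^{-n/2}$, we have $\|e'\|\le\sqrt n\,(2\sigma_k(x)+\|e\|)$ for every $e$. Also
$$\|x^t-x\|\le\|D^{-1}\|\,\|z^t-z\|+\sigma_k(x),\qquad\sqrt{n\lm_t}=n(1+\gm)^{-t}\|b\|.$$
Condition on $D$. Whenever Theorem~\ref{thm:graded} applies, it gives~(\ref{eq:guar}) for any
\begin{equation}\label{eq:xi}
\xi\ge C'_\gm\,\sqrt\ell\,\frac n{m_0}\,\|D^{-1}\|,
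\end{equation}
where $C'_\gm$ depends only on $\gm$. In each case below, the failure probabilities add up to less than $\exp(-k^{1/9})$ for large $k$. It remains to choose the parameters.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:tree} and Corollary~\ref{cor:exact}:} Take $\gm=1/16$, $\ell=C_1\ln(dn/m_0)$ and $\theta=1/(84\ell)$, where $C_1$ is a large absolute constant. By Lemma~\ref{lem:gtree}, $z$ is $\frac1{4\ell}$-graded, as required. The first two conditions in~(\ref{eq:hyp}) hold for large $k$.

For the third, put $a:=2e^{-\ell}$. Grouping the sets $F$ according to their set $E$ of ancestors outside $T$ gives
$$\sum_{F\subseteq T^c}e^{-\ell w(F)}\le\sum_{E\subseteq T^c:\ T\cup E\ \mathrm{closed}}a^{|E|}=\prod_vR(v).$$
Here the product is over the at most $dk$ nodes outside $T$ whose parents lie in $T$, and $R(v)=1+a\prod_{v'}R(v')$, with $v'$ ranging over the children of $v$. Since $(1+2a)^d\le2$, induction from the leaves gives $R(v)\le1+2a$. The sum is therefore at most $\exp(4dke^{-\ell})\le e^{\eta m_0}$.

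Each node lies in at most two blocks of each scale, so
$$\ln\|D^{-1}\|\le(j_*+1)L\le C\ln\Big(2+\frac\Delta{\log_dk}\Big)\,\ell\,\ln\frac n{m_0}.$$
The theorem follows from~(\ref{eq:xi}) and $n/m_0\to1/(1-\rho)$. The corollary follows from the last assertion of Theorem~\ref{thm:graded}, because every nonzero $|z_v|$ is at least $x_{\min}/\xi$.\qed

\noindent\textbf{Proof of Theorem~\ref{thm:std}:} Here $\Delta=1$, and the sum in~(\ref{eq:hyp}) is at most $\exp(Ne^{-\ell})$. For (a), fix a small $\gm$ and take $\ell=\ln(N/(\eta m_0))=(1+o(1))\ln(N/k)$, which tends to infinity. For (b), take $\gm=1/16$ and $\ell=C_1\ln(2N/m_0)$. In both cases $\ell=O(k^{1/3})$, and~(\ref{eq:hyp}) holds for large $k$.

Take $\theta=(1-9\gm)/(2\ell)$. Since $k^{3/5}/m_0=o(1/\ell)$, Lemma~\ref{lem:gstd} shows that $z$ is $\frac{1-8\gm}{2\ell}$-graded. Finally,
$$\ln\|D^{-1}\|\le\frac L2=\frac\ell{1-9\gm}\ln\frac n{m_0}.$$
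Both parts now follow from~(\ref{eq:xi}), on choosing $\gm$ small enough in (a).\qed

\section{Proofs of the lower bounds}\label{app:lower}

\subsection{An entropy inequality}

As in~\cite{PW}, we view recovery as communication over a Gaussian channel. We then follow the entropy of the support as the noise decreases, and bound its rate of change by leave-one-out entropies, in the spirit of the area theorems of coding theory~\cite{MMRU}.

Divide $sM$ coordinates into $s$ sections of size $M\ge3$. Let $x$ have one nonzero entry $a_i\sim\mathcal N(0,1)$ in each section $i$, at a uniformly random position $p_i$, and let $\nu\sim\mathcal N(0,I_{sM})$. All these variables are independent. Write $p=(p_1,\dots,p_s)$ and $\tau(t):=e^{-t}/\sqrt M$.

\begin{lem}\label{lem:entropy}
Let $A$ be a fixed matrix with $sM$ columns and rank at most $(1+\kappa)s$, where $\kappa\ge0$. Let $\xi\ge1$ and $\delta,\zeta\in(0,1)$, and put $t_1:=\ln\xi+3\ln(1/\zeta)+7$. Suppose that some estimator $\hat x$ based on $A(x+\tau(t_1)\nu)$, possibly randomized, satisfies $\|\hat x-x\|\le2\xi\tau(t_1)\|\nu\|$ with probability at least $1-\zeta^2/40$. Then
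\begin{equation}\label{eq:low}
t_1\ge(1-\delta)\,\ln M\,\ln\frac{(1+\kappa)\big(1-\frac1{2\ln M}\big)}{\kappa+\zeta+M^{-\delta}}.
\end{equation}
\end{lem}

\noindent\textbf{Proof:} We may replace the rows of $A$ by an orthonormal basis of their span. Then $y_t:=A(x+\tau\nu)$, with $\tau=\tau(t)$, is $Ax$ plus white noise of variance $\tau^2$. Define
$$\HH(t):=\frac{H(p\mid y_t)}{s\ln M},\qquad V(t):=\frac1s\sum_i\EE\,\mathrm{Var}(a_i\mid y_t,p).$$

\emph{Step 1: the rate at which the support is learned.} Since $x$ determines $p$ almost surely,
$$H(p\mid y_t)=s\ln M-I(x;y_t)+I(x;y_t\mid p).$$
The differential entropy of $y_t$ does not increase with $t$, while that of the noise falls at a rate equal to the rank of $A$. Hence $I(x;y_t)$ grows at rate at most $(1+\kappa)s$.

Let $A_p$ consist of the $s$ selected columns. Then $I(x;y_t\mid p)=\frac12\EE\ln\det(I+\tau^{-2}A_p^TA_p)$, whose derivative in $t$ is
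$$s-\EE\,\mathrm{tr}\,(I+\tau^{-2}A_p^TA_p)^{-1}=s-sV(t).$$
The function $\HH$ is nonincreasing by data processing. It is therefore Lipschitz, and for almost every $t$,
\begin{equation}\label{eq:rate}
\HH'(t)\ge-\frac{\kappa+V(t)}{\ln M}.
\end{equation}

\emph{Step 2: uncertain values have uncertain positions.} Fix $i$ and condition on the other positions $p_{-i}$. Let $A_j$ be the $j$th column of section $i$. Given $p_i=j$, the vector $y_t$ has law $\mathcal N(0,\Sigma+A_jA_j^T)$, where $\Sigma\succ0$ is the covariance of the other sections and the noise. Moreover
$$\mathrm{Var}(a_i\mid y_t,p)=v_j:=(1+A_j^T\Sigma^{-1}A_j)^{-1}.$$
The density of $\mathcal N(0,\Sigma+A_jA_j^T)$ is everywhere at least $\sqrt{v_j}\ge v_j$ times that of $\mathcal N(0,\Sigma)$. We can therefore introduce an event $E$ with $\PP(E\mid p_i=j)=v_j$, on which $y_t\sim\mathcal N(0,\Sigma)$ independently of $p_i$.

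With $\bar v:=M^{-1}\sum_jv_j$, we have $\PP(E)=\bar v$ and $\PP(p_i=j\mid E)\le1/(M\bar v)$. Revealing whether $E$ occurs can only reduce entropy, so the entropy of $p_i$ given $y_t$ is at least $\bar v\ln(M\bar v)$. Now average over $p_{-i}$ and $i$. The chain rule and the convexity of $v\mapsto v\ln(Mv)$ give
$$H(p\mid y_t)\ge\sum_iH(p_i\mid y_t,p_{-i})\ge sV\ln(MV).$$
Thus either $V\le M^{-\delta}$ or $\HH\ge(1-\delta)V$. With $\kappa':=\kappa+M^{-\delta}$, the bound~(\ref{eq:rate}) yields
$$\HH'\ge-\frac{\HH+\kappa'}{(1-\delta)\ln M},$$
and integration gives
\begin{equation}\label{eq:gron}
t_1\ge(1-\delta)\,\ln M\,\ln\frac{\HH(0)+\kappa'}{\HH(t_1)+\kappa'}.
\end{equation}

\emph{Step 3: the endpoints.} Since $\EE xx^T=I/M$, the capacity bound for the Gaussian channel gives $I(x;y_0)\le\frac M2\EE\|Ax\|^2\le\frac12(1+\kappa)s$. Hence $\HH(0)\ge1-(1+\kappa)/(2\ln M)$.

At time $t_1$, estimate $p_i$ by the position of the entry of $\hat x$ of largest magnitude in section $i$. A mistake forces a squared error of at least $a_i^2/2$ in that section. Put $\chi:=\zeta^2/40$. Treating separately the failure of the estimator and the event $|a_i|\le\chi$, the average probability $\pi$ of a mistake satisfies
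$$\pi\le\chi+\chi+\frac2{\chi^2s}\,4\xi^2\tau(t_1)^2\,\EE\|\nu\|^2=2\chi+\frac{8\xi^2e^{-2t_1}}{\chi^2}\le3\chi.$$
The binary entropy function is concave and is at most $2\sqrt\pi$ at $\pi$. So Fano's inequality gives $\HH(t_1)\le3\sqrt\pi\le\zeta$. Substituting both endpoint bounds in~(\ref{eq:gron}) proves~(\ref{eq:low}).\qed

\subsection{Application to the two models}

\begin{lem}\label{lem:embed}
Let $\xi$ be attainable. Suppose that, for each problem size, there is a closed set $T_0$ of size $k-s$, together with $sM$ further nodes each of which is a root or has its parent in $T_0$, where $M\ge3$. Then, for fixed $\delta,\zeta\in(0,1)$ and all large $k$, (\ref{eq:low}) holds with $\kappa=m_0/s$.
\end{lem}

\noindent\textbf{Proof:} Let $\tau=\tau(t_1)$. Consider the random signal which equals $x+\tau\nu$ on the $sM$ nodes, equals an independent vector $x_0\sim\mathcal N(0,R^2I)$ on $T_0$, and vanishes elsewhere. Its distance from the model is at most $\tau\|\nu\|$. For a fixed matrix $A$, let $q_R(A)$ be the probability that the decoder has error at most $\xi\tau\|\nu\|$. For large $k$ we have $\EE q_R(A)\ge1-\zeta^2/80$ for every $R$. By Fatou's lemma, some fixed $A$ has $\limsup q_R(A)\ge1-\zeta^2/80$ as $R\to\infty$ through the integers.

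Let $A_0$ and $A_1$ consist of the columns of this matrix on $T_0$ and on the $sM$ nodes. Then $A_0$ is injective. Otherwise some component of $x_0$ would be an $\mathcal N(0,R^2)$ variable independent of the measurements and of $\nu$, and $q_R(A)$ would tend to zero. So the projection $\Pi$ onto the orthogonal complement of the range of $A_0$ has rank $n-(k-s)=(1+\kappa)s$.

The measurements equal
$$A_0\big(x_0+A_0^\dagger A_1(x+\tau\nu)\big)+\Pi A_1(x+\tau\nu).$$
As $R\to\infty$, deleting the shift of $x_0$ changes their joint law with $(x,\nu)$ by an amount tending to zero in total variation. After this deletion they can be simulated from $\Pi A_1(x+\tau\nu)$ alone. For a suitable large $R$, run the decoder on the simulated measurements and restrict its output to the $sM$ nodes. The result is within $(\xi+1)\tau\|\nu\|\le2\xi\tau\|\nu\|$ of $x$ with probability at least $1-\zeta^2/40$. Lemma~\ref{lem:entropy} now applies to $\Pi A_1$.\qed

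\noindent\textbf{Proof of Theorem~\ref{thm:low1}:} Apply Lemma~\ref{lem:embed} with $T_0=\emptyset$, $s=k$ and $M=\lfloor N/k\rfloor\to\infty$. Then $\kappa\to(1-\rho)/\rho$. Dividing~(\ref{eq:low}) by $\ln M$ gives
$$\liminf\frac{\ln\xi}{\ln(N/k)}\ge(1-\delta)\ln\frac1{1-\rho+\rho\zeta}.$$
Let $\delta$ and $\zeta$ tend to zero.\qed

\noindent\textbf{Proof of Theorem~\ref{thm:low2}:} Put $\epsilon:=1-\rho$, which we may assume to be small, and let $s:=\lceil\sqrt\epsilon\,k\rceil\le k/2$. In case (a), let $T_0$ consist of the first $k-s$ nodes in breadth-first order. Since $N\ge dk$, it has $(d-1)(k-s)+1\ge\Lambda k$ children outside itself, where $\Lambda:=d/4$. In case (b), any $T_0$ of size $k-s$ leaves at least $\Lambda k$ roots outside it, where $\Lambda:=N/(2k)$. In both cases $\Lambda\ge1/2$.

Apply Lemma~\ref{lem:embed} with $M=\lfloor\Lambda k/s\rfloor$, $\delta=1/2$ and $\zeta=\epsilon^{1/4}$. For large $k$ we have $M\ge\Lambda/(2\sqrt\epsilon)$ and $\kappa\le2\sqrt\epsilon$, so that $\kappa+\zeta+M^{-1/2}\le5\epsilon^{1/4}$. Thus~(\ref{eq:low}) gives
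$$\ln\xi\ge\frac12\,\ln\frac\Lambda{2\sqrt\epsilon}\,\ln\frac1{10\,\epsilon^{1/4}}-\frac34\ln\frac1\epsilon-7.$$
For $\epsilon$ below an absolute constant, the right-hand side is at least $c\ln(4\Lambda/\epsilon)\ln(1/\epsilon)$. This proves both parts.\qed

\end{document}
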